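\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\MV}{\operatorname{MV}}

\title[Zero-cycles and degree of irrationality]
{Zero-Cycles and the Degree of Irrationality of Abelian Varieties}
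\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a complex abelian variety of dimension $g$.  Its degree of
irrationality is bounded below by the least degree of a rational
equivalence class of effective zero-cycles covering $A$.  We prove that
this least degree is exactly $g+1$ whenever the simple factors of $A$ have
dimension at most two, that it is at most $g\lceil g/2\rceil+1$ for every
Jacobian, and that it is at most $6$ for every abelian threefold.  We also
prove an exponential lower bound for a class of maps generalizing the cubic
map on a product of two elliptic curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{degree of irrationality} $\irr(X)$ of an irreducible complex
projective variety $X$ is the least degree of a dominant rational map
$X\dashrightarrow\PP^{\dim X}$.  For an abelian variety $A$ of dimension
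$g$, the inequality $\irr(A)\geq g+1$ is due to Alzati and Pirola
\cite{AP}.  Building on work of Voisin \cite{Voisin} and Martin
\cite{MartinGonality}, Colombo, Martin, Naranjo, and Pirola improved it to
$(3g+1)/2$ when $A$ is very general and $g\geq3$ \cite{CMNP}.

The case $g=2$ is now understood.  After work of Chen \cite{Chen} and Martin
\cite{Martin}, among others, Huang, Jiang, and Yang computed $\irr(A)$ for
every abelian surface and asked for a version of their theorem in dimension
three \cite{HJY}.  They showed in particular, as did Lee \cite{Lee}, that a
product of two elliptic curves has degree of irrationality three.  Taking
products of their maps, and using the theorem of Moretti and Rojas
\cite{MR} for Jacobians, one has
\begin{equation}\label{eq:gap}
 g+1\leq\irr(E_1\times\dots\times E_g)\leq2\cdot3^{(g-1)/2},
 \qquad g+1\leq\irr(JC)\leq2^g.
\end{equation}

The lower bounds of \cite{AP,CMNP} come from the fact that the fibers of a
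map to $\PP^g$ are rationally equivalent, and from its consequences for
holomorphic forms.  To measure the full strength of this obstruction, we
define the \emph{zero-cycle degree}
\[
 z(A):=\min\left\{k\;\middle|\;
 \begin{array}{l}
 \text{there is a class $\zeta\in\CH_0(A)$ of degree $k$ such that every}\\
 \text{point of $A$ lies on an effective cycle of class $\zeta$}
 \end{array}\right\}.
\]
Then $g+1\leq z(A)\leq\irr(A)$; see Section~\ref{sec:prelim}.  One might
expect $z$ to grow multiplicatively under products, as the upper bound in
\eqref{eq:gap} does.  Our main theorem shows that on products of curves and
surfaces it grows additively, and computes it.

\begin{theorem}\label{thm:main}
Let $A$ be a complex abelian variety of dimension $g$ whose simple isogeny
factors have dimension at most two.  For every $x\in A$, the cycle
$(g+1)[0_A]$ is joined by a chain of rational curves in $\Sym^{g+1}A$ to a
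cycle containing $x$.  In particular, $z(A)=g+1$.
\end{theorem}

Voisin \cite{Voisin} introduced the set $A_k$ of points lying on an
effective cycle rationally equivalent to $k[0_A]$.  It is a countable union
of closed subvarieties, and she proved that $\dim A_k\leq k-1$.

\begin{corollary}\label{cor:voisin}
For $A$ as in Theorem~\ref{thm:main}, we have $\dim A_k=\min\{k-1,g\}$ for
every $k\geq1$.
\end{corollary}

The same construction applies to every abelian variety.

\begin{theorem}\label{thm:general}
Let $A$ be a complex abelian variety of dimension $g$.
\begin{enumerate}[(i)]
\item If $A$ is a quotient of the Jacobian of a smooth curve of genus $h$,
then $z(A)\leq h\lceil g/2\rceil+1$.
\item If $g=3$, then $z(A)\leq6$.
\end{enumerate}
In both cases one may take $\zeta$ to be a multiple of $[0_A]$.
\end{theorem}

Thus $z$ is at most quadratic in $g$ for Jacobians, where $h=g$, and for
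Prym varieties of \'etale double covers, where $h=2g+1$.

In the cycles we construct for Theorem~\ref{thm:main}, some points move in
proper subvarieties of $A$.  In the fibers of a rational map, every point
sweeps out $A$.  Imposing this extra condition does not improve the general
bound $g+1$.

\begin{theorem}\label{thm:isogenies}
Let $E$ be a complex elliptic curve and let $A=E^g$.  There are isogenies
$M_0,\dots,M_g:A\to A$, whose pairwise differences are isogenies, such that
\[
 [M_0x]+\dots+[M_gx]=(g+1)[0_A]\quad\text{in }\CH_0(A)
 \qquad\text{for all }x\in A.
\]
\end{theorem}

Finally, we consider the upper bounds.  The cubic map of \cite{HJY,Lee} is
the product, in the torus $\Gm^2\subset\PP^2$, of one map from each elliptic
curve.  No rearrangement of such planar pieces inside a larger torus has
subexponential degree.

\begin{theorem}\label{thm:toric}
Let $C_1,\dots,C_g$ be smooth projective curves of positive genus, where
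$g\geq2$.  Let $\varphi_j:C_j\dashrightarrow\Gm^g$ be rational maps, each
with image in a translate of a subtorus of dimension at most two.  If
\[
 \varphi:C_1\times\dots\times C_g\dashrightarrow\Gm^g,\qquad
 (x_1,\dots,x_g)\longmapsto\varphi_1(x_1)\cdots\varphi_g(x_g),
\]
is dominant, then $\deg\varphi\geq(3/2)^g$.
\end{theorem}

We sketch the proofs.  On a curve of genus $h$, a point of multiplicity
$m+h$ can be moved to any other point, with multiplicity $m$, at the cost of
$h$ residual points.  This cost does not depend on $m$.  We discard the
residual points and repeat the operation along a translate of another curve,
so that the costs add; see Section~\ref{sec:splitting}.  The iteration is
analogous to the construction of laminates in the calculus of variations.
For Theorem~\ref{thm:isogenies}, we expand $[Mx]$ in the minors of the matrix
$M$ and make these minors cancel using the critical points of a polynomial;
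see Section~\ref{sec:isogenies}.  Theorem~\ref{thm:toric} reduces to a
mixed-volume estimate; see Section~\ref{sec:toric}.

\begin{remark}\label{rem:scope}
These results fall short of the problem that motivates them, which is to
determine the growth of $\irr$ in \eqref{eq:gap}.  We prove no new bound on
$\irr$ itself, and Theorem~\ref{thm:toric} concerns only maps of the stated
form.  Theorems~\ref{thm:main} and~\ref{thm:general} do show what a solution
requires.  Rational equivalence of the fibers cannot by itself give a lower
bound above $g+1$ for products of elliptic curves, above
$g\lceil g/2\rceil+1$ for Jacobians, or above $6$ in dimension three.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We work over $\C$.  The origin of an abelian variety $A$ is $0_A$, and $[x]$
is the zero-cycle of a point $x$, or its class in $\CH_0(A)$.  Effective
zero-cycles of degree $k$ are identified with points of $\Sym^kA$.  We write
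$Z\approx Z'$ if $Z$ and $Z'$ are equal or are joined by a chain of rational
curves in $\Sym^kA$.  This is an equivalence relation which implies rational
equivalence.  It is preserved by adding a fixed effective cycle and by
pushing forward along a morphism.

A morphism $u:C\to A$ from a smooth connected projective curve
\emph{generates} $A$ if the differences $u(p)-u(q)$ lie in no proper closed
subgroup of $A$.

\begin{lemma}\label{lem:sums}
If $u:C\to A$ generates $A$ and $\dim A=g$, then any sum of at least $g$
curves, each equal to $u(C)$ or $-u(C)$, is all of $A$.
\end{lemma}

\begin{proof}
Let $V\subset A$ be closed and irreducible.  If $\dim(V+u(C))=\dim V$, then
$V+u(p)=V+u(C)=V+u(q)$ for all $p,q\in C$.  The stabilizer of $V$ then
contains every $u(p)-u(q)$, and so $V=A$.  The same holds for $-u(C)$.
Hence each summand raises the dimension by one until $A$ is reached.
\end{proof}

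\subsection{The zero-cycle degree}

\begin{lemma}\label{lem:comparison}
Let $X\to A$ be a surjective morphism from an irreducible projective
variety.  If $X$ admits a dominant rational map of degree $d$ to a
rationally connected variety $Y$, then $z(A)\leq d$.  In particular,
$z(A)\leq\irr(A)$.
\end{lemma}

\begin{proof}
Pushing the general fiber forward to $A$ defines a rational map
$Y\dashrightarrow\Sym^dA$.  It is a morphism on a suitable smooth projective
model of $Y$.  The cycles in its image are rationally equivalent.  The union
of their supports is closed and dense in $A$, and hence is $A$.
\end{proof}

The next bound is essentially that of Alzati and Pirola \cite{AP}; see also
\cite{Voisin}.  We include a short proof.

\begin{proposition}\label{prop:lower}
Every abelian variety $A$ of dimension $g$ satisfies $z(A)\geq g+1$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a class of degree $k$ as in the definition of $z(A)$.  The
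tuples $(x_1,\dots,x_k)\in A^k$ with $\sum[x_i]=\zeta$ form a countable
union of closed subvarieties, which surjects onto the first factor.  Since
$\C$ is uncountable, one of these subvarieties already surjects.  Let $T$ be
a resolution of it, with projections $q_i:T\to A$.  The theorem of Mumford
and Roitman \cite{Mumford,Roitman72} says that
\begin{equation}\label{eq:trace}
 \sum_{i=1}^kq_i^*\omega=0
\end{equation}
for every holomorphic form $\omega$ of positive degree on $A$.

Let $\omega_1,\dots,\omega_g$ be a basis of $H^0(A,\Omega^1_A)$, and fix a
point $t\in T$ at which $q_1$ is a submersion.  In the exterior algebra on
$T_t^*T$ and auxiliary generators $\eta_1,\dots,\eta_g$, put
\[
 a_i=\sum_{j=1}^g\eta_j\wedge(q_i^*\omega_j)_t .
\]
The $a_i$ commute, and \eqref{eq:trace} gives $\sum_ia_i^m=0$ for all
$m\geq1$.  By Newton's identities, $\prod_i(X-a_i)=X^k$, so $a_1^k=0$.  On
the other hand, $a_1^g\neq0$ because the $(q_1^*\omega_j)_t$ are linearly
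independent.  Therefore $k>g$.
\end{proof}

\subsection{The Pontryagin product}\label{subsec:pontryagin}

The rule $[x]*[y]=[x+y]$ makes $\CH_0(A)$ a commutative ring with unit
$[0_A]$.  By Bloch's theorem \cite{Bloch}, the ideal of cycles of degree
zero is nilpotent.  The logarithm $\ell(x):=\log[x]$, familiar from
\cite{Beauville}, is therefore defined in $\CH_0(A)_\Q$ and satisfies
\[
 \ell(x+y)=\ell(x)+\ell(y),\qquad[x]=\exp\ell(x).
\]
We also use Roitman's theorem \cite{Roitman80}: a torsion class in
$\CH_0(A)$ whose sum in $A$ is $0_A$ vanishes.

\section{Splitting a multiple point}\label{sec:splitting}

\subsection{The splitting construction}

\begin{lemma}\label{lem:split}
Let $u:C\to A$ be a morphism from a smooth connected projective curve of
genus $h$.  For all $m\geq1$, $y\in A$, and $p,q\in C$, there is an
effective cycle $Z$ of degree $h$ such that
\[
 (m+h)[y]\approx m[y+u(p)-u(q)]+Z.
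\]
\end{lemma}

\begin{proof}
The divisor $(m+h)q-mp$ has degree $h$.  By Riemann--Roch it is linearly
equivalent to an effective divisor $D$.  The divisors $(m+h)q$ and $mp+D$
are then equal or span a pencil in $\Sym^{m+h}C$.  Push them forward by the
morphism $c\mapsto y+u(c)-u(q)$.
\end{proof}

\begin{proposition}\label{prop:chain}
For $1\leq i\leq s$, let $u_i:C_i\to A$ be a morphism from a smooth connected
projective curve of genus $h_i$.  For every $m\geq1$ and every
\[
 x\in\sum_{i=1}^s\bigl(u_i(C_i)-u_i(C_i)\bigr),
\]
there is an effective cycle $Z$ with
$(m+h_1+\dots+h_s)[0_A]\approx m[x]+Z$.
\end{proposition}

\begin{proof}
Write $x=\sum_i(u_i(p_i)-u_i(q_i))$, and for $0\leq j\leq s$ put
\[
 y_j=\sum_{i\leq j}\bigl(u_i(p_i)-u_i(q_i)\bigr),\qquad
 m_j=m+\sum_{i>j}h_i .
\]
Lemma~\ref{lem:split} gives $m_{j-1}[y_{j-1}]\approx m_j[y_j]+Z_j$ with
$Z_j$ effective.  Add $Z_1+\dots+Z_{j-1}$ to both sides and concatenate the
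resulting chains.  Since $y_0=0_A$, $y_s=x$, and $m_s=m$, the assertion
holds with $Z=Z_1+\dots+Z_s$.
\end{proof}

The last step of a chain can be made slightly cheaper if it only has to
gain one dimension.

\begin{lemma}\label{lem:last}
Let $u:C\to A$ be as in Lemma~\ref{lem:split}, with $h\geq2$, and let
$w\in C$ be a Weierstrass point.  For all $y\in A$ and $p\in C$, there is an
effective cycle $Z$ with $h[y]\approx[y+u(p)-u(w)]+Z$.
\end{lemma}

\begin{proof}
The linear system $|hw|$ has positive dimension, so one of its members
contains $p$.  Push forward by $c\mapsto y+u(c)-u(w)$.
\end{proof}

\subsection{Factors of dimension at most two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A simple abelian surface is isogenous to a principally polarized one, and
the latter is the Jacobian of a smooth curve of genus two
\cite[Corollary~11.8.2]{BL}.  Hence there is an isogeny
\[
 JC_1\times\dots\times JC_s\longrightarrow A,
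\]
where $C_i$ has genus $h_i\in\{1,2\}$ and $\sum h_i=g$.  Let $u_i:C_i\to A$
be induced by an Abel--Jacobi map, and let $B_i\subset A$ be the image of
$JC_i$.  Lemma~\ref{lem:sums} gives $u_i(C_i)-u_i(C_i)=B_i$.  Since
$\sum B_i=A$, Proposition~\ref{prop:chain} with $m=1$ proves the first
assertion.  It follows that $z(A)\leq g+1$, and
Proposition~\ref{prop:lower} gives equality.
\end{proof}

\begin{remark}
On $E_1\times\dots\times E_g$, the construction gives the explicit relation
\[
 [(x_1,\dots,x_g)]+\sum_{j=1}^g
 \bigl[(x_1,\dots,x_{j-1},-(g+1-j)x_j,0,\dots,0)\bigr]=(g+1)[0].
\]
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:voisin}]
The upper bound is Voisin's, and $A_k=A$ for $k\geq g+1$ by
Theorem~\ref{thm:main}.  Let $k\leq g$ and keep the notation of the preceding
proof.  Choose $r\geq0$ maximal with $h_1+\dots+h_r\leq k-1$, so that $r<s$,
and put $B=B_1+\dots+B_r$.

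If $\dim B=k-1$, then $B\subset A_k$ by Proposition~\ref{prop:chain} with
$m=1$.  Otherwise $\dim B=k-2$ and $h_{r+1}=2$.  Apply
Proposition~\ref{prop:chain} with $m=2$, and then Lemma~\ref{lem:last} to
$C_{r+1}$.  This shows that $A_k$ contains a translate of
$B+u_{r+1}(C_{r+1})$, which has dimension $k-1$ because $B\cap B_{r+1}$ is
finite.
\end{proof}

\subsection{Arbitrary abelian varieties}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (i), let $JC\to A$ be a surjective homomorphism, where $C$ has genus $h$.
The induced morphism $u:C\to A$ generates $A$.  By Lemma~\ref{lem:sums}, the
sum of $\lceil g/2\rceil$ copies of $u(C)-u(C)$ is $A$.  Apply
Proposition~\ref{prop:chain} with $m=1$.

For (ii), Theorem~\ref{thm:main} allows us to assume that $A$ is simple.  It
is then isogenous to an indecomposable principally polarized threefold,
which is the Jacobian of a smooth curve $C$ of genus three
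\cite[Corollary~11.8.2]{BL}.  Choose $u:C\to A$ generating $A$ and a
Weierstrass point $w\in C$.  By Lemma~\ref{lem:sums}, every $x\in A$ can be
written as $x=y+u(p)-u(w)$ with $y\in u(C)-u(C)$ and $p\in C$.
Proposition~\ref{prop:chain} with $m=3$, followed by Lemma~\ref{lem:last},
gives
\[
 6[0_A]\approx3[y]+Z\approx[x]+Z'+Z
\]
with $Z$ and $Z'$ effective.
\end{proof}

\section{Powers of an elliptic curve}\label{sec:isogenies}

Let $A=E^g$.  Integral $g\times g$ matrices act on $A$, and those of nonzero
determinant act as isogenies.

\begin{proposition}\label{prop:minors}
Let $M_0,\dots,M_r$ be integral $g\times g$ matrices such that
$\sum_j\bigwedge^mM_j=0$ for $1\leq m\leq g$.  Then
$\sum_j[M_jx]=(r+1)[0_A]$ in $\CH_0(A)$ for every $x\in A$.
\end{proposition}

\begin{proof}
For $a\in\Z^g$, let $\iota_a:E\to A$ be the homomorphism
$p\mapsto(a_1p,\dots,a_gp)$.  Abel's theorem gives
$([p]-[0_E])*([q]-[0_E])=0$ in $\CH_0(E)$.  Pushing forward, we obtain
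\begin{equation}\label{eq:square-zero}
 \ell(\iota_ap)*\ell(\iota_aq)=0\qquad(p,q\in E).
\end{equation}
Write $x=(x_1,\dots,x_g)$ and put $y_{ik}=\ell(\iota_{e_i}x_k)$, where the
$e_i$ form the standard basis of $\Z^g$.  Equation~\eqref{eq:square-zero}
for $a=e_i$, $e_{i'}$, and $e_i+e_{i'}$ gives
\[
 y_{ik}*y_{i'k'}=-y_{i'k}*y_{ik'} .
\]
Thus $y_{i_1k_1}*\dots*y_{i_mk_m}$ is alternating in the indices $i_s$.  By
commutativity it is also alternating in the indices $k_s$.  Denote this
product by $y_{IK}$ when $I=(i_s)$ and $K=(k_s)$ are increasing.

For an integral matrix $M=(m_{ik})$ we have $\ell(Mx)=\sum m_{ik}y_{ik}$.
Expanding the exponential gives
\[
 [Mx]=[0_A]+\sum_{m=1}^g\ \sum_{|I|=|K|=m}\det(M_{IK})\,y_{IK}
 \qquad\text{in }\CH_0(A)_\Q,
\]
where $M_{IK}$ is the submatrix with rows $I$ and columns $K$.  By the
hypothesis, $\sum_j[M_jx]-(r+1)[0_A]$ is a torsion class.  Its sum in $A$ is
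$(\sum_jM_j)x=0_A$, so it vanishes by Roitman's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isogenies}]
Put $P(t)=t(t-1)\cdots(t-g)$.  By Rolle's theorem, $P'$ has $g$ distinct
real roots $b_1,\dots,b_g$, none of which is an integer.  Let $B$ be the
companion matrix of the monic rational polynomial $P'/(g+1)$.  Choose an
integer $N>0$ such that the matrices
\[
 M_j=N(jI-B)^{-1}\qquad(0\leq j\leq g)
\]
are integral.  They are nonsingular, and so is
$M_i-M_j=(j-i)M_iM_j/N$ for $i\neq j$.

Over $\R$, an eigenbasis of $B$ diagonalizes every $M_j$.  The diagonal
entries of $\sum_j\bigwedge^mM_j$ in the induced basis are
\[
 N^m\sum_{j=0}^g\ \prod_{a\in S}\frac1{j-b_a},
 \qquad S\subset\{1,\dots,g\},\quad|S|=m.
\]
For $S\neq\varnothing$, partial fractions express
$\prod_{a\in S}(t-b_a)^{-1}$ as a linear combination of the functions
$(t-b_a)^{-1}$.  Moreover,
\[
 \sum_{j=0}^g\frac1{j-b_a}=-\frac{P'(b_a)}{P(b_a)}=0.
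\]
All the entries therefore vanish, and Proposition~\ref{prop:minors} applies.
\end{proof}

\section{Products of maps to a torus}\label{sec:toric}

\subsection{Segments in lattice polygons}

\begin{lemma}\label{lem:polygon}
Let $P\subset\R^2$ be a convex lattice polygon with an interior lattice
point.  There are linearly independent $u,v\in\Z^2$ such that $P$ contains a
translate of each of the segments $[0,\frac32u]$ and $[0,\frac32v]$.
\end{lemma}

\begin{proof}
Translate $P$ so that $0$ is an interior point.  If $P$ contains $\pm u$ and
$\pm v$ for two independent lattice vectors, we are done.  Assume that it
does not.  A minimal set of vertices whose convex hull contains $0$ in its
interior consists of three points, or of two pairs of points on opposite
rays.  The second case has just been excluded.  Hence $P$ contains a lattice
triangle with $0$ in its interior.  Choose one of least area, say $\Delta$,
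with vertices $a,b,c$.

Let $q\in\Delta$ be a lattice point other than $0,a,b,c$.  If $-q$ were in
the interior of the cone spanned by two vertices, then these vertices and
$q$ would span a smaller triangle with $0$ in its interior.  So $q$ is a
negative multiple of a vertex.  In particular, the vertices are primitive.

If there is no such $q$, the triangles $0ab$, $0bc$, $0ca$ are unimodular,
and so $a+b+c=0$.  Then $\Delta$ contains $[-a/2,a]$ and $[-b/2,b]$.

Otherwise we may assume that $-c\in\Delta$, and hence that $-a,-b\notin P$.
The triangles $0ac$ and $0bc$ are then unimodular.  In suitable integral
coordinates,
\[
 a=(1,0),\qquad c=(0,1),\qquad b=(-1,-n),\qquad n\geq2.
\]
Take $u=c$ and $v=(1,s)$ with $s=\lfloor n/2\rfloor$.  The triangle contains
$[-c,c]$.  Its points with first coordinate $-1/2$ are those whose second
coordinate lies in $[-3n/4,(1-n)/2]$, and this interval contains $-3s/2$.
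Therefore $\Delta$ also contains $[a-\frac32v,a]$.
\end{proof}

\subsection{The mixed-volume estimate}

We normalize the mixed volume $\MV$ of $g$ polytopes in $\R^g$ so that
$\MV([0,v_1],\dots,[0,v_g])=|\det(v_1,\dots,v_g)|$.  It is invariant under
translations and monotone under inclusion.  It is positive exactly when one
can choose linearly independent vectors parallel to the respective polytopes
\cite[Section~5.1]{Schneider}.

We use Bernstein's theorem \cite{Bernstein} in the following form.  Let
$G_1,\dots,G_g$ be Laurent polynomials on a torus of dimension $g$.  Suppose
that for every nonzero cocharacter $w$, their initial forms with respect to
$w$ have no common zero in the torus.  Then the number of common zeros of the
$G_j$, counted with multiplicity, is the mixed volume of their Newton
polytopes.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
After translating the $\varphi_j$, we may assume that the image of
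$\varphi_j$ lies in a subtorus $T_j\subset\Gm^g$ of dimension exactly two.
Since $\varphi$ is dominant, the closure of this image is a curve
$\Gamma_j\subset T_j$.  Let $F_j$ be an irreducible equation of $\Gamma_j$,
let $P_j$ be its Newton polygon, possibly a segment, and let $e_j$ be the
degree of $C_j\dashrightarrow\Gamma_j$.

If $e_j=1$, then $\Gamma_j$ has positive geometric genus.  By Baker's
inequality \cite{Baker}, this genus is at most the number of interior lattice
points of $P_j$, so Lemma~\ref{lem:polygon} applies.  Put $c_j=3/2$ in this
case, and $c_j=1$ if $e_j\geq2$.  In both cases $e_jc_j\geq3/2$, and
\begin{equation}\label{eq:segments}
 \begin{gathered}
 \text{the vector space parallel to $P_j$ is spanned by lattice vectors $u$}\\
 \text{such that $P_j$ contains a translate of $[0,c_ju]$.}
 \end{gathered}
\end{equation}

Put $T=\prod T_j$ and $\Gamma=\prod\Gamma_j$.  Multiplication $T\to\Gm^g$ is
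surjective.  Let $K$ be the identity component of its kernel, a torus of
dimension $g$.  The homomorphism $T/K\to\Gm^g$ is an isogeny, so
$\Gamma\to T/K$ is dominant and generically finite.  If $\nu\geq1$ is its
degree, then
\begin{equation}\label{eq:degree}
 \deg\varphi\geq e_1\cdots e_g\,\nu .
\end{equation}
For general $t=(t_j)\in T$, the intersection $tK\cap\Gamma$ consists of $\nu$
reduced points.  It is defined in $K$ by the Laurent polynomials
$G_j(k)=F_j(t_jk_j)$.

Let $\pi_j$ denote restriction of characters from $T_j$ to $K$.  The
coefficient in $G_j$ of the restriction of a monomial of $F_j$ is a nonzero
Laurent polynomial in $t_j$.  For general $t$, the Newton polytope of $G_j$
is therefore $\pi_j(P_j)$.  Likewise, the initial form of $G_j$ with respect
to a cocharacter $w\neq0$ of $K$ is $F_j^w(t_jk_j)$, where $F_j^w$ is the
initial form of $F_j$ with respect to the image of $w$ in $T_j$.

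Only finitely many sets $\Gamma^w=\prod_j\{F_j^w=0\}\subset T$ occur as $w$
varies, and each has dimension at most $g$.  For general $t$, every
$tK\cap\Gamma^w$ is thus finite.  It is also stable under the one-parameter
subgroup $w$, and so it is empty.  Bernstein's theorem now gives
\[
 \nu=\MV\bigl(\pi_1(P_1),\dots,\pi_g(P_g)\bigr).
\]

Since $\nu>0$, there are vectors $v_j$ parallel to $P_j$ such that the
$\pi_j(v_j)$ are linearly independent.  By \eqref{eq:segments} and
multilinearity of the determinant, we may take each $v_j$ to be a lattice
vector such that $P_j$ contains a translate of $[0,c_jv_j]$.  Monotonicity
gives
\[
 \nu\geq c_1\cdots c_g\,
 \bigl|\det\bigl(\pi_1(v_1),\dots,\pi_g(v_g)\bigr)\bigr|\geq c_1\cdots c_g,
\]
because the determinant is a nonzero integer.  Together with
\eqref{eq:degree}, this proves $\deg\varphi\geq\prod_je_jc_j\geq(3/2)^g$.
\end{proof}

\end{document}
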